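\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ed}{\mathrm d}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title{Smoothing and non-smoothing of sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a sub-Riemannian manifold can be deformed instantaneously into a Riemannian one. First, we prove that no Ricci flow on a closed three-manifold converges at time zero, in the Gromov--Hausdorff sense, to a closed contact sub-Riemannian three-manifold. No bound on curvature or volume is assumed. The obstruction comes from a pointwise estimate for two-forms that holds along every closed three-dimensional Ricci flow. Second, we show that the Gigli--Mantegazza flow turns every closed sub-Riemannian manifold into a smooth Riemannian manifold. For equiregular structures we determine its limit at time zero, which is the original space only in the Riemannian case. For closed manifolds this confirms two predictions of Erbar and Juillet.
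\end{abstract}

\maketitle

\section{Introduction}

Which metric spaces can be turned instantaneously into Riemannian manifolds by a geometric flow? For the Ricci flow there are many positive results. They cover non-collapsed three-dimensional Ricci limit spaces \cite{Si,ST}, non-negatively curved polyhedral three-manifolds \cite{LMPS} and very rough surfaces \cite{TY,FR}; see \cite{FLS} for uniqueness and further references. Much less is known about spaces from which the flow cannot start. There are complete non-compact manifolds without a complete Ricci flow \cite{NoFlow}. For compact spaces that are limits of Riemannian three-manifolds, however, we know of no obstruction in the literature unless curvature bounds are imposed on the flow.

Sub-Riemannian manifolds are a natural test case. Each closed one is a limit of Riemannian metrics on the same manifold, and the homogeneous examples suggest a positive answer. On the Heisenberg group, with contact form $\theta=\ed z-\frac12(x\,\ed y-y\,\ed x)$, the metrics
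\begin{equation}\label{eq:nil}
g(t)=t^{1/3}(\ed x^2+\ed y^2)+\tfrac13t^{-1/3}\theta^2
\end{equation}
form a Ricci flow whose pointed Gromov--Hausdorff limit at $t=0$ is the Carnot--Carath\'eodory metric. More generally, Cao, Guckenheimer and Saloff-Coste \cite{CS,CGS} showed that locally homogeneous Ricci flows in dimension three typically originate, after rescaling, from a sub-Riemannian geometry.

Our main result says that for closed three-manifolds this never happens without rescaling (see Theorem \ref{thm:nonexistence} below).

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a closed contact sub-Riemannian manifold of dimension three. There is no Ricci flow $(g(t))_{t\in(0,T]}$ on a closed three-manifold $M$ such that $(M,d_{g(t)})$ tends to $(X,d)$ in the Gromov--Hausdorff topology as $t\to0$.

The same holds for every metric space $(X,d)$ that is homeomorphic to a closed manifold and has a non-empty open subset bi-Lipschitz equivalent to an open subset of a sub-Riemannian manifold of rank two and dimension at least three.
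\end{theorem}

The curvature of the flow may blow up at any rate, the flow may collapse, and $M$ need not be homeomorphic to $X$. The analytic ingredient is the following a priori estimate, proved in Section \ref{sec:forms}.

\begin{theorem}\label{thm:forms}
Let $(g(t))_{t\in(0,T]}$ be a Ricci flow on a closed three-manifold $M$ and let $0<s<T$. Let $(\omega_t)_{t\in[s,T]}$ be two-forms solving the Hodge heat equation. For every $\gamma>1/7$ and every $g(t)$-orthonormal pair $e_1,e_2$,
\[
|\omega_t(e_1,e_2)|\le\frac{(t/s)^\gamma}{\gamma-1/7}\Big(1+\gamma+t\Ric(e_1,e_1)+t\Ric(e_2,e_2)\Big)\max_M|\omega_s|_{g(s)}\;.
\]
\end{theorem}

The point is that the curvature before time $t$ does not appear. To deduce Theorem \ref{thm:main} we let one-forms on $X$ evolve along the hypothetical flow. By a device of Rumin \cite{Ru}, a one-form on a contact three-manifold can be corrected, without changing its integrals over rectifiable curves, so that its differential vanishes on horizontal planes. At time $s$ this differential is then of size $s^{1/2}$. Since $1/2>1/7$, it has no time to grow, and all one-forms on $X$ behave as if they were closed. This contradicts the finiteness of the first Betti number of $M$.

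Several earlier ideas enter here. The closest relative of Theorem \ref{thm:forms} is the estimate of Anderson and Chow \cite{AC}, who bound solutions of the linearized Ricci flow in dimension three by the scalar curvature. The geometric motivation is Hamilton's observation that the area of stable minimal tori does not decrease \cite{H95}, together with the cubic isoperimetric inequality of the Heisenberg group \cite{Gr}. The heat flow of one-forms along a Ricci flow was used by Ilmanen and Knopf \cite{IK}. To dispense with curvature bounds we rely on the transport estimate of McCann and Topping \cite{MT} and on Bamler's concentration estimate \cite{Ba}. Our argument is three-dimensional, and we do not know whether a Ricci flow of higher dimension can converge to a closed contact three-manifold.

\medskip

The second part of the paper concerns the flow of Gigli and Mantegazza \cite{GM}. It replaces $d$ by the length distance $d_t$ associated with the Wasserstein distance between heat kernel measures, and on a Riemannian manifold it is tangent to the Ricci flow. Erbar and Juillet \cite{EJ} discovered that on the Heisenberg group $d_t$ is Riemannian for $t>0$ and tends to $Kd$ as $t\to0$, for a constant $K>1$. They expected that the smoothing extends to contact manifolds, and that Gromov--Hausdorff convergence to the initial space fails for generic contact three-manifolds. We prove the following (see Theorems \ref{thm:smooth} and \ref{thm:limit} below).

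\begin{theorem}\label{thm:GM}
Let $(X,d)$ be a closed sub-Riemannian manifold with a smooth positive measure. Its horizontal distribution $H$ may have any step and varying rank. Then $d_t$ is the distance of a smooth Riemannian metric for every $t>0$. As $t\to0$ the following hold.
\begin{enumerate}[(i)]
\item If $X$ is equiregular, $d_t$ converges uniformly to a Carnot--Carath\'eodory distance $d_+\ge d$. Its norm on $H_x$ depends only on the tangent Carnot group at $x$, and agrees with the original norm exactly on the central vectors. For contact three-manifolds, $d_+=Kd$.
\item If $H\neq TX$ on a non-empty open set, then $(X,d_t)$ stays at a positive Gromov--Hausdorff distance from $(X,d)$.
\item If $H=TX$ almost everywhere, then $d_t\to d$ uniformly.
\end{enumerate}
\end{theorem}

Cases (ii) and (iii) exhaust all structures that have constant rank or are real-analytic. In particular, the Gigli--Mantegazza flow jumps at time zero on every closed contact manifold. By Theorem \ref{thm:main}, in dimension three this defect cannot be repaired by passing to the Ricci flow.

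\medskip

Section \ref{sec:setting} collects the known facts that we need. In Section \ref{sec:ricci} we prove Theorems \ref{thm:main} and \ref{thm:forms}. Section \ref{sec:GM}, which is independent of Section \ref{sec:ricci}, contains the proof of Theorem \ref{thm:GM}.

\section{The two flows}\label{sec:setting}

\subsection{Preliminaries}

Manifolds are connected, and $W$ denotes the $L^2$-Wasserstein distance. An $\eps$-isometry is a map that changes distances by at most $\eps$ and has $\eps$-dense image. Gromov--Hausdorff convergence of compact spaces is equivalent to the existence of Borel $\eps$-isometries, in either direction, with $\eps\to0$. Push-forward by such a map changes $W$ by at most $\eps$. We write $\Lim$ for limits along a fixed non-principal ultrafilter on $\mathbb N$.

\begin{lemma}[{\cite[Section 1.6]{BBI}}]\label{lem:compact}
A self-map of a compact metric space is a bijective isometry if it does not decrease any distance, or if it is $1$-Lipschitz and surjective.
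\end{lemma}

\subsection{Sub-Riemannian manifolds}

A sub-Riemannian structure on an $n$-manifold $X$ is given by smooth vector fields $V_1,\dots,V_k$ whose iterated brackets $V_I$ span $TX$. Here $I$ is a multi-index, of length $|I|\ge1$. The horizontal space $H_x$ is the span of the $V_i(x)$, with the norm $|v|=\min\{|a|:v=\sum a_iV_i(x)\}$. The distance $d$ is the infimum of the lengths of horizontal curves, and $d$-Lipschitz curves are horizontal. Let $H^r$ be spanned by the $V_I$ with $|I|\le r$. A point is \emph{regular} if all $H^r$ have constant rank near it. Regular points form a dense open set, and $X$ is \emph{equiregular} if all points are regular; see \cite{Be}.

We write $\nabla f=(V_1f,\dots,V_kf)$. For $f\in C_c^\infty(X)$ the function $\nabla f$ is $d$-Lipschitz, so
\begin{equation}\label{eq:taylor}
|f(z)-f(z')|\le|\nabla f|(z)\,d(z,z')+C_f\,d(z,z')^2\;.
\end{equation}
Integrating against an optimal coupling of two probability measures gives
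\begin{equation}\label{eq:dual}
\Big|\int f\dd\mu-\int f\dd\mu'\Big|\le\|\nabla f\|_{L^2(\mu)}W(\mu,\mu')+C_fW(\mu,\mu')^2\;.
\end{equation}

\subsection{The Gigli--Mantegazza flow}

Let $X$ be closed and let $m$ be a smooth positive measure. The measure $m$ is doubling \cite{NSW}. There are $C,\lambda\ge1$ such that every ball $B$ of radius $r$ satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\int_B|f-f_B|\dd m\le Cr\int_{\lambda B}|\nabla f|\dd m\;,
\end{equation}
where $f_B$ is the mean of $f$ on $B$; see \cite{Je} and \cite[Section 11]{HK}. The operator $-\sum V_i^*V_i$ generates a semigroup $P_t$ with a smooth symmetric kernel $p_t$. By \cite{JS},
\begin{align}
p_t(x,y)&\ge\frac{e^{-C_0d(x,y)^2/t}}{C_0\,m(B(x,\sqrt t))}\;,\label{eq:lower}\\
|\partial_t^N\mathcal D\,p_t(x,y)|&\le\frac{C\,e^{-d(x,y)^2/(Ct)}}{t^{N+l/2}\,m(B(x,\sqrt t))}\;.\label{eq:upper}
\end{align}
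Here $\mathcal D$ is a product of $l$ of the fields $V_i$, each acting on $x$ or on $y$, and $C$ depends on $N$ and $l$. For $t\ge1$ these bounds follow from the spectral gap.

Put $\nu^t_x=p_t(x,\cdot)m$ and $\tilde d_t(x,y)=W(\nu_x^t,\nu_y^t)$. As in \cite{EJ}, $d_t$ is the length distance induced by $\tilde d_t$, where curves need not be horizontal. Since $W(\delta_x,\nu^t_x)\le C\sqrt t$ by \eqref{eq:upper}, we have
\begin{equation}\label{eq:chord}
d_t\ge\tilde d_t\ge d-C\sqrt t\;.
\end{equation}

\subsection{The Ricci flow}

Let $\partial_tg=-2\Ric$ on $M\times(0,T]$, with $M$ closed. For tensors on $M$, the symbols $\nabla$ and $\Delta$ denote the connection and the rough Laplacian of $g(t)$. The conjugate heat kernel measures $\nu_{x,t;s}$, $s\le t$, are the probability measures with $u(x,t)=\int u(\cdot,s)\dd\nu_{x,t;s}$ for all solutions of $\partial_tu=\Delta u$. By \cite{MT} and \cite[Section 3]{Ba} respectively,
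\begin{align}
W_{g(s)}(\nu_{x,t;s},\nu_{y,t;s})&\le d_{g(t)}(x,y)\;,\label{eq:MT}\\
\iint d_{g(s)}^2\dd\nu_{x,t;s}\dd\nu_{x,t;s}&\le\Lambda(t-s)\;,\label{eq:variance}
\end{align}
where $\Lambda$ depends only on the dimension.

Let $D_t$ be the time derivative that is compatible with $g(t)$, given on vectors by $D_tv=\partial_tv-\Ric(v)$, and let $\Box=D_t-\Delta$. By the Weitzenb\"ock formula, the Hodge heat equation $\partial_t\alpha=-(\ed\ed^*+\ed^*\ed)\alpha$ for one-forms reads $\Box\alpha=0$. This equation commutes with $\ed$. In particular, $\Box u=0$ implies
\begin{equation}\label{eq:bochner}
\Box\,\ed u=0\;,\qquad\Box|\ed u|^2=-2|\nabla^2u|^2\;.
\end{equation}

From now on $M$ has dimension three. We identify two-forms with bivectors. The unit bivectors are the products $e_1\wedge e_2$ of orthonormal pairs. Let $\cM$ be the curvature operator, normalized so that $\langle\cM\xi,\xi\rangle$ is twice the sectional curvature of the unit bivector $\xi$. Hamilton's evolution equation \cite{H86} and the Hodge heat equation for a two-form $\omega$ are
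\begin{equation}\label{eq:evolution}
\Box\cM=\cM^2+\cM^\#\;,\qquad\Box\omega=\cM\omega\;,
\end{equation}
where $\cM^\#$ is the adjugate matrix.

\section{Ricci flow starting from a contact manifold}\label{sec:ricci}

We first prove the estimate for two-forms. Then we construct a heat flow from the initial space into the Ricci flow and show that it loses no information as $t\to0$. The sub-Riemannian structure enters only in the last subsection.

\subsection{Growth of two-forms}\label{sec:forms}

For a unit bivector $\xi=e_1\wedge e_2$ set
\[
q(\xi)=\Ric(e_1,e_1)+\Ric(e_2,e_2)=\tfrac12\big(\tr\cM+\langle\cM\xi,\xi\rangle\big)\;.
\]

\begin{lemma}\label{lem:maximum}
Let $c>8/7$, $0\le t_0<s$ and $a(t)=(t-t_0)^c$. Let $\omega$ solve the Hodge heat equation on $[s,T]$. If
\[
F(\xi,t)=a'(t)+a(t)\,q(\xi)-\langle\omega,\xi\rangle
\]
is positive on all unit bivectors at time $s$, then it remains positive on $[s,T]$.
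\end{lemma}

\begin{proof}
Otherwise there is a first time at which $F$ vanishes, say at a unit bivector $\xi$. Extend $\xi$ by radial parallel transport in space and by $D_t\xi=0$ in time. At the point considered we have $\nabla\xi=0$, $\Delta\xi=0$ and $\Box F\le0$.

With respect to the splitting $\R\xi\oplus\xi^\perp$ write
\[
\cM=\begin{pmatrix}\kappa&b^T\\ b&N\end{pmatrix},\qquad\sigma=\tr N\;,\qquad\text{so that}\quad q=\kappa+\frac\sigma2\;.
\]
Then
\begin{align*}
\tr\cM^2&=\kappa^2+2|b|^2+|N|^2\;,&\langle\cM^2\xi,\xi\rangle&=\kappa^2+|b|^2\;,\\
\tr\cM^\#&=\kappa\sigma-|b|^2+\det N\;,&\langle\cM^\#\xi,\xi\rangle&=\det N\;.
\end{align*}
Since $|N|^2+2\det N=\sigma^2$, equation \eqref{eq:evolution} gives
\[
\Box q=\kappa q+|b|^2+\tfrac12\sigma^2\;.
\]
As a function on the sphere of unit bivectors, $F$ and its differential vanish at $\xi$. This means $\omega=(a'+aq)\xi+ab$, whence
\[
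\langle\cM\omega,\xi\rangle=\kappa(a'+aq)+a|b|^2\;.
\]
The terms containing $\kappa$ and $b$ now cancel:
\begin{align*}
\Box F&=a''+a'q+a\,\Box q-\langle\cM\omega,\xi\rangle=a''+\tfrac12a'\sigma+\tfrac12a\sigma^2\\
&\ge a''-\frac{(a')^2}{8a}=c\Big(\frac{7c}8-1\Big)(t-t_0)^{c-2}>0\;.
\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
First take $\omega=0$ and $t_0>0$. Then $F/a=c/(t-t_0)+q$ is positive for $t$ close to $t_0$, hence for all $t>t_0$. Letting $t_0\to0$ and $c\to8/7$ we get $q\ge-8/(7t)$.

Now take $t_0=0$ and $c=1+\gamma$. At time $s$ we have $a'+aq\ge(\gamma-\frac17)s^\gamma$. Thus Lemma \ref{lem:maximum} shows that $\max|\omega_s|<(\gamma-\frac17)s^\gamma$ implies $\langle\omega_t,\xi\rangle<t^\gamma(1+\gamma+tq(\xi))$. The theorem follows by linearity.
\end{proof}

\subsection{The heat flow from the initial space}

For the rest of this section we assume that $(M,d_{g(t)})$ converges as $t\to0$ to a metric space $(X,d)$ that is homeomorphic to a closed manifold, of any dimension.

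Choose $s_j\to0$ and Borel $\eps_j$-isometries $\psi_j:(M,d_{g(s_j)})\to X$ with $\eps_j\to0$. Define probability measures on $X$, and for Lipschitz $f:X\to\R$ functions on $M\times(0,T]$, by
\[
\mu_{x,t}=\Lim_j\,(\psi_j)_\#\nu_{x,t;s_j}\;,\qquad u_f(x,t)=\int f\dd\mu_{x,t}\;.
\]
The function $u_f$ is a limit of uniformly bounded solutions of the heat equation. By parabolic regularity it is smooth and $\Box u_f=0$. From \eqref{eq:MT} we get
\begin{equation}\label{eq:muLip}
W(\mu_{x,t},\mu_{y,t})=\Lim_jW_{g(s_j)}(\nu_{x,t;s_j},\nu_{y,t;s_j})\le d_{g(t)}(x,y)\;.
\end{equation}
By \eqref{eq:variance} we can choose a point $Z_t(x)\in X$ with
\begin{equation}\label{eq:center}
\int d(Z_t(x),\cdot)^2\dd\mu_{x,t}\le\Lambda t\;.
\end{equation}
Consequently
\begin{equation}\label{eq:uf}
|\ed u_f|\le\Lip f\;,\qquad|u_f(\cdot,t)-f\circ Z_t|\le\sqrt{\Lambda t}\,\Lip f\;.
\end{equation}

A priori $Z_t$ could be constant. Indeed, in \eqref{eq:nil} every compact set shrinks to a point as $t\to0$. The next lemma uses the topology of $X$ to exclude this.

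\begin{lemma}\label{lem:isometry}
The map $Z_t:(M,d_{g(t)})\to X$ is an $\eps(t)$-isometry, where $\eps(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
For $0<s\le t$ let
\[
E(t,s)=\max_{x,y\in M}\Big(d_{g(t)}(x,y)-W_{g(s)}(\nu_{x,t;s},\nu_{y,t;s})\Big)\;.
\]
This is continuous in $s$ and vanishes for $s=t$. We claim that $\sup_sE(t,s)\to0$ as $t\to0$.

If not, then for every small $\delta>0$ the intermediate value theorem gives $r_i<t_i\to0$ with $E(t_i,r_i)=\delta$. By \eqref{eq:variance} there are maps $z_i:M\to M$ with $W_{g(r_i)}(\delta_{z_i(x)},\nu_{x,t_i;r_i})\le\sqrt{\Lambda t_i}$. As a map from $(M,g(t_i))$ to $(M,g(r_i))$, $z_i$ increases distances by at most $o(1)$, and the largest decrease of a distance is $\delta+o(1)$. Compose $z_i$ on both sides with $o(1)$-isometries and take the ultralimit. We obtain a $1$-Lipschitz map $F_\delta:X\to X$ with
\[
\max_{x,y}\big(d(x,y)-d(F_\delta x,F_\delta y)\big)=\delta\;.
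\]
Along a sequence $\delta\to0$ the maps $F_\delta$ converge uniformly to a distance preserving map $F_0$, which is bijective by Lemma \ref{lem:compact}. A continuous self-map of a closed manifold that is close enough to a homeomorphism is homotopic to it. It therefore has non-zero degree modulo two and is surjective. So some $F_\delta$ is surjective, hence an isometry by Lemma \ref{lem:compact}. This contradiction proves the claim.

By the claim, \eqref{eq:muLip} and \eqref{eq:center}, the map $Z_t$ changes distances by $o(1)$. If its image were not $o(1)$-dense, an ultralimit would give a distance preserving self-map of $X$ that is not surjective, contrary to Lemma \ref{lem:compact}.
\end{proof}

\subsection{One-forms and loops}

Consider a formal finite sum $\alpha=\sum_if_i\,\ed h_i$ with Lipschitz functions $f_i,h_i$ on $X$. For a Lipschitz loop $c:\R/\mathbb Z\to X$ put $\int_c\alpha=\sum_i\int(f_i\circ c)(h_i\circ c)'$. We associate with $\alpha$ the smooth one-forms
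\[
\alpha_t=\sum_iu_{f_i}(\cdot,t)\,\ed u_{h_i}(\cdot,t)
\]
on $M$. We call $\alpha$ \emph{almost closed} if $\max_M|\ed\alpha_t|_{g(t)}=O(t^\beta)$ as $t\to0$ for some $\beta>1/7$.

\begin{proposition}\label{prop:loops}
Let $b$ be the first Betti number of $M$ and let $c_0,\dots,c_b$ be Lipschitz loops in $X$. There are real numbers $a_0,\dots,a_b$, not all zero, such that $\sum_la_l\int_{c_l}\alpha=0$ for every almost closed $\alpha$.
\end{proposition}

\begin{proof}
\emph{Lifting the loops.} Let $c$ be an $L$-Lipschitz loop, let $\eps=\eps(t)>0$ be as in Lemma \ref{lem:isometry}, and put $N=\lceil\eps^{-1/2}\rceil$. Choose points $x_i\in M$, indexed modulo $N$, with $d(Z_t(x_i),c(i/N))\le\eps$. Joining them by minimizing $g(t)$-geodesics gives an $(L+3N\eps)$-Lipschitz loop $c^t$ in $(M,g(t))$, and $Z_t\circ c^t\to c$ uniformly. By \eqref{eq:uf}, the functions $u_f(c^t(\cdot),t)$ are uniformly Lipschitz and converge uniformly to $f\circ c$. Their derivatives converge weakly, so
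\begin{equation}\label{eq:lift}
\int_{c^t}\alpha_t\longrightarrow\int_c\alpha\qquad\text{as }t\to0\;.
\end{equation}

\emph{Comparison with the Hodge heat flow.} For $s>0$ let $(\eta^s_t)_{t\ge s}$ be the solution of the Hodge heat equation with $\eta^s_s=\alpha_s$. By \eqref{eq:bochner} we have $\Box(u_f\,\ed u_h)=-2\nabla^2u_h(\nabla u_f,\cdot)$. Kato's inequality and Duhamel's formula yield
\[
|\eta^s_t-\alpha_t|(x)\le2\sum_i\Lip f_i\int_s^t\!\!\int|\nabla^2u_{h_i}|\dd\nu_{x,t;r}\dd r\;.
\]
Integrating the second identity in \eqref{eq:bochner} gives
\[
2\int_s^t\!\!\int|\nabla^2u_h|^2\dd\nu_{x,t;r}\dd r\le(\Lip h)^2\;.
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:close}
|\eta^s_t-\alpha_t|_{g(t)}\le\sqrt{2t}\,\sum_i\Lip f_i\,\Lip h_i\qquad\text{for all }0<s\le t\;.
\end{equation}
Now let $\alpha$ be almost closed with exponent $\beta$. Apply Theorem \ref{thm:forms} to $\ed\eta^s$ with $1/7<\gamma<\beta$. For each fixed $t$ we obtain
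\begin{equation}\label{eq:closed}
\max_M|\ed\eta^s_t|_{g(t)}\le C(t)\,s^{\beta-\gamma}\longrightarrow0\qquad\text{as }s\to0\;.
\end{equation}

\emph{Conclusion.} For each small $t$ choose coefficients $a^t_l$ with $\max_l|a_l^t|=1$ such that $\sum_la_l^tc_l^t$ is the boundary of a real Lipschitz $2$-chain $S^t$ in $M$. This choice does not depend on $\alpha$. By \eqref{eq:close} and Stokes' theorem,
\[
\Big|\sum_la_l^t\int_{c_l^t}\alpha_t\Big|\le C\sqrt t+\Big|\int_{S^t}\ed\eta_t^s\Big|\;,
\]
with $C$ independent of $s$ and $t$. Let $s\to0$ with $t$ fixed. The last term vanishes by \eqref{eq:closed}, whatever the area of $S^t$. Finally let $t\to0$ along a sequence on which the $a_l^t$ converge, and use \eqref{eq:lift}.
\end{proof}

\subsection{Non-existence of the flow}

Call a distribution $H\subset TY$ of constant rank at least two \emph{free} if the map $\bigwedge^2H\to TY/H$ induced by the Lie bracket is injective. A bracket generating distribution of rank two in dimension at least three is free on a dense open set, since it is not involutive on any open set. So the following statement contains Theorem \ref{thm:main}.

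\begin{theorem}\label{thm:nonexistence}
Let $(X,d)$ be homeomorphic to a closed manifold. Assume that it is the Gromov--Hausdorff limit at time zero of a Ricci flow on a closed three-manifold. Then no non-empty open subset of $X$ is bi-Lipschitz equivalent to an open subset of a sub-Riemannian manifold on which the horizontal distribution is free.
\end{theorem}

\begin{proof}
Suppose that $U\subset X$ is such a set, with bi-Lipschitz constant $L$. We transfer the smooth structure and the fields $V_1,\dots,V_k$ to $U$, and extend functions in $C_c^\infty(U)$ by zero to $X$.

\emph{The heat flow sees only horizontal derivatives.} For $f\in C^\infty_c(U)$, both $f$ and $\nabla f$ are Lipschitz on $X$, because the support of $f$ has positive distance from $X\setminus U$. For the same reason \eqref{eq:taylor} and \eqref{eq:dual} hold on $X$ with $L|\nabla f|$ in place of $|\nabla f|$. Apply \eqref{eq:dual} to $\mu_{x,t}$ and $\mu_{y,t}$ and let $y\to x$. With \eqref{eq:muLip} and \eqref{eq:center} we find, for $z=Z_t(x)$,
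\[
|\ed u_f|(x,t)\le L\|\nabla f\|_{L^2(\mu_{x,t})}\le L|\nabla f|(z)+L\sqrt{\Lambda t}\,\Lip(\nabla f)\;.
\]
The map $f\mapsto\ed u_f(x,t)$ is linear. By the Hahn--Banach theorem, a linear functional bounded by the sum of two seminorms is a sum of two functionals, bounded by one seminorm each. Applying this to the three components gives a linear map $A=A_{x,t}:\R^k\to T_x^*M$ of norm at most $2L$ such that
\begin{equation}\label{eq:factor}
|\ed u_f(x,t)-A\nabla f(z)|\le2L\sqrt{\Lambda t}\,\Lip(\nabla f)\qquad\text{for all }f\in C_c^\infty(U)\;.
\end{equation}

\emph{Correction of one-forms.} Let $\phi$ be a smooth one-form with compact support in $U$. Since $H$ is free, there is a smooth compactly supported one-form $\theta$ that vanishes on $H$ and satisfies $\theta([V_a,V_b])=\ed\phi(V_a,V_b)$ for all $a,b$. Then $\alpha=\phi+\theta$ satisfies $\ed\alpha(V_a,V_b)=0$, and it has the same integral as $\phi$ over every Lipschitz loop in $U$.

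Write $\alpha=\sum_if_i\,\ed h_i$ with $f_i,h_i\in C_c^\infty(U)$. Let $A_1,\dots,A_k$ be the images under $A$ of the standard basis. By \eqref{eq:factor}, uniformly in $x$,
\[
\ed\alpha_t(x)=\sum_i\ed u_{f_i}\wedge\ed u_{h_i}=\sum_{a<b}\ed\alpha(V_a,V_b)(z)\,A_a\wedge A_b+O(\sqrt t)=O(\sqrt t)\;,
\]
where the middle sum is read as zero if $z\notin U$. Thus $\alpha$ is almost closed.

\emph{Independent loops.} Every non-empty connected open set $U'\subset U$ contains a horizontal loop $c$ and the support of a one-form $\phi$ with $\int_c\phi=1$. To see this, follow a short embedded horizontal arc. Then return to its starting point inside $U'$ while avoiding its midpoint, which is possible by Chow's theorem. Choose $\phi$ supported near the midpoint.

Doing this in $b+1$ disjoint open sets gives loops $c_l$ and forms $\phi_j$ with $\int_{c_l}\phi_j=\delta_{jl}$. After correction the forms are almost closed. This contradicts Proposition \ref{prop:loops}.
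\end{proof}

\begin{remark}
On a compact quotient of the Heisenberg group, the flow \eqref{eq:nil} shrinks to a point as $t\to0$, while $t^{-1/3}g(t)$ converges to the Carnot--Carath\'eodory metric. So Theorem \ref{thm:main} fails if rescaling is allowed. The flow on the group itself shows that it also fails for pointed limits of non-compact flows.
\end{remark}

\section{Smoothing sub-Riemannian manifolds}\label{sec:GM}

In this section $X$ is a closed sub-Riemannian manifold with a smooth positive measure $m$.

\subsection{The metric tensor}

For $v\in T_xX$ and $t>0$ define
\begin{equation}\label{eq:gt}
|v|_{g_t}=\sup\big\{\ed P_tf(v):f\in C^\infty(X),\ \|\nabla f\|_{L^2(\nu^t_x)}\le1\big\}\;.
\end{equation}
This is the dual form of the definition by the continuity equation used in \cite{GM,EJ}.

\begin{theorem}\label{thm:smooth}
Formula \eqref{eq:gt} defines a Riemannian metric $g_t$ that is smooth in $(x,t)\in X\times(0,\infty)$, and $d_t=d_{g_t}$.
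\end{theorem}

\begin{proof}
\emph{Smoothness.} Let $\mathcal H$ be the completion of $C^\infty(X)/\R$ for the norm $\|\nabla f\|_{L^2(m)}$. Since $p_t$ is smooth and positive, the quadratic form $\int|\nabla f|^2\dd\nu_x^t$ defines an isomorphism $Q_{x,t}:\mathcal H\to\mathcal H^*$ depending smoothly on $(x,t)$. By \eqref{eq:poincare}, the functional $\ell_{v,t}(f)=\ed P_tf(v)$ belongs to $\mathcal H^*$. It is linear in $v$ and smooth in $(v,t)$. Hence $|v|_{g_t}^2=\ell_{v,t}(Q_{x,t}^{-1}\ell_{v,t})$ is a smooth field of quadratic forms.

By subellipticity, the eigenfunctions of $P_t$ span a dense subspace of $C^\infty(X)$. If $|v|_{g_t}=0$, then $v$ annihilates all of them, so $v=0$. In the same way $\nu^t_x=\nu^t_y$ implies $x=y$. Therefore $g_t$ is a Riemannian metric and $\tilde d_t$ is a distance.

\emph{Upper bound for $\tilde d_t$.} We follow Kuwada's duality argument \cite{Ku}. Let $(x_s)_{s\in[0,1]}$ be a smooth curve and let $f$ be $d$-Lipschitz. Lipschitz functions belong to $\mathcal H$, and their horizontal gradient is bounded by their local slope \cite[Section 11]{HK}. Thus the Hopf--Lax solution $f_s=\inf_z\big(f(z)+d(z,\cdot)^2/2s\big)$, which is Lipschitz in both variables, satisfies $\partial_sf_s+\frac12|\nabla f_s|^2\le0$ almost everywhere. For almost every $s$,
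\[
\frac{\ed}{\ed s}\int f_s\dd\nu^t_{x_s}\le-\tfrac12\|\nabla f_s\|^2_{L^2(\nu^t_{x_s})}+|\dot x_s|_{g_t}\|\nabla f_s\|_{L^2(\nu^t_{x_s})}\le\tfrac12|\dot x_s|_{g_t}^2\;.
\]
Integration and Kantorovich duality give $\tilde d_t\le d_{g_t}$.

\emph{Lower bound for $\tilde d_t$.} Let $x_j\ne y_j$ both converge to $x$. Along a subsequence, $(y_j-x_j)/d_{g_t}(x_j,y_j)$ converges in a chart to a $g_t$-unit vector $v$. By \eqref{eq:dual}, every smooth $f$ satisfies
\[
|\ed P_tf(v)|\le\|\nabla f\|_{L^2(\nu^t_x)}\liminf_j\frac{\tilde d_t(x_j,y_j)}{d_{g_t}(x_j,y_j)}\;.
\]
Hence $\tilde d_t/d_{g_t}\to1$ uniformly near the diagonal. The two distances induce the same topology and assign the same length to every curve.
\end{proof}

\subsection{A weighted gradient estimate}

To let $t\to0$ we need an inequality of Driver--Melcher type \cite{DM} for all brackets $V_I$. For $|I|=1$ a stronger estimate, without the weight, appears in the recent preprint \cite[Theorem 7.6]{LY}. The version below has a short direct proof.

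\begin{lemma}\label{lem:gradient}
For every $I$ and $\eps>0$ there is $C$ such that for all $t\in(0,1]$, $x\in X$ and smooth $f$,
\[
|V_IP_tf(x)|\le Ct^{(1-|I|)/2}\int e^{\eps d(x,y)^2/t}\,|\nabla f|(y)\dd\nu_x^t(y)\;.
\]
\end{lemma}

\begin{proof}
Put $B=B(x,\sqrt t)$, $R=d(x,y)/\sqrt t$ and $a=(|I|+1)/2$. For $0<\delta<1$ the heat equation gives
\begin{equation}\label{eq:split}
V_IP_tf(x)=V_IP_{\delta t}f(x)-\sum_i\int_{\delta t}^t\!\int k_i(s,y)\,V_if(y)\dd m(y)\dd s\;,
\end{equation}
where $k_i(s,y)=V_{I,x}V_{i,y}\,p_s(x,y)$.

In the first term we may replace $f$ by $f-f_B$. By \eqref{eq:upper} its kernel is at most $C_\delta\,t^{-|I|/2}m(B)^{-1}e^{-R^2/(C\delta)}$. For integers $j\ge1$, doubling, \eqref{eq:poincare} and \eqref{eq:lower} give
\[
\int_{jB}|f-f_B|\dd m\le Cj^C\sqrt t\int_{\lambda jB}|\nabla f|\dd m\le Ce^{Cj^2}\sqrt t\,m(B)\int|\nabla f|\dd\nu^t_x\;,
\]
with $C$ independent of $\delta$. Fix $\delta$ so small that $\sum_je^{Cj^2-(j-1)^2/(C\delta)}$ converges. Summing over the annuli $jB\setminus(j-1)B$ bounds the first term as required.

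For the second term, \eqref{eq:lower} and \eqref{eq:upper} provide $A>1/\delta$ such that
\[
|V_{I,x}p_h|\le Ch^{-|I|/2}p_{Ah}\;,\qquad|V_{i,y}p_h|\le Ch^{-1/2}p_{Ah}\qquad\text{for all }h>0\;.
\]
For $s\in[\delta t,t)$ put $h=(t-s)/(2A-2)$. Then $2h<s$ and $s-2h+2Ah=t$. The factorization $P_s=P_hP_{s-2h}P_h$ yields
\begin{equation}\label{eq:k}
|k_i(s,y)|\le C(t-s)^{-a}p_t(x,y)\;.
\end{equation}
We remove the singularity at $s=t$ by extrapolation. Let $N\ge1$ and $0<\tau\le(1-\delta)/N$. On $[t-\tau t,t]$ compare $k_i(\cdot,y)$ with its Lagrange polynomial at the nodes $t-l\tau t$, $l=1,\dots,N$. We use \eqref{eq:k} at the nodes, and \eqref{eq:upper} and \eqref{eq:lower} for the remainder. This gives
\[
|k_i(s,y)|\le C_N\,t^{-a}\big(\tau^{-a}+\tau^Ne^{C_0R^2}\big)p_t(x,y)\;.
\]
By \eqref{eq:k} the same bound holds on $[\delta t,t-\tau t]$. Choose $N\ge aC_0/\eps$ and $\tau=N^{-1}(1-\delta)e^{-C_0R^2/N}$. Then $|k_i(s,y)|\le Ct^{-a}e^{\eps R^2}p_t(x,y)$, and we conclude by \eqref{eq:split}.
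\end{proof}

By \eqref{eq:upper} we can fix $\eps$ so small that $\int e^{4\eps d(x,\cdot)^2/t}\dd\nu^t_x$ is bounded independently of $x$ and $t$. The lemma then shows that for $t\le1$ and horizontal $v$,
\begin{equation}\label{eq:uniform}
|v|_{g_t}\le C|v|\;,\qquad d_t\le Cd\;.
\end{equation}

\subsection{Tangent groups}

The tangent cone at a regular point $x$ is the Carnot group $G_x$ with Lie algebra $\fg_x=\bigoplus_rH^r_x/H^{r-1}_x$ and first layer $H_x$ \cite{Be}. Let $\hat\nabla$ be its left-invariant horizontal gradient and let $\hat\nu$ be its heat kernel measure at time $1$, centered at the identity. The density of $\hat\nu$ is positive and, like its derivatives, has Gaussian decay. For $u\in\fg_x$ let $u^L$ and $u^R$ be the left- and right-invariant extensions. The analogue of \eqref{eq:gt} is
\[
|u|_{\hat g_x}=\sup\Big\{\int u^Rf\dd\hat\nu:f\in C_c^\infty(G_x),\ \|\hat\nabla f\|_{L^2(\hat\nu)}\le1\Big\}\;.
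\]

Near a regular point choose a frame $Y_1,\dots,Y_n$ of brackets $V_I$, of lengths $w_1,\dots,w_n$, such that the $Y_a$ with $w_a\le r$ span $H^r$. It induces a basis $\hat Y_a$ of $\fg_x$.

\begin{proposition}\label{prop:blowup}
For every $c\in\R^n$ we have, locally uniformly in $x$,
\[
\lim_{t\to0}\Big|\sum_ac_a\,t^{(w_a-1)/2}\,Y_a(x)\Big|_{g_t}=\Big|\sum_ac_a\hat Y_a\Big|_{\hat g_x}<\infty\;.
\]
\end{proposition}

\begin{proof}
Let $t_j\to0$ and $x_j\to x$. We work in the coordinates
\[
z\mapsto\exp\Big(\sum_at_j^{w_a/2}z_aY_a\Big)(x_j)\;.
\]
In them the operators $\nabla_j=\sqrt{t_j}\,\nabla$ converge smoothly to $\hat\nabla$. The distances $d/\sqrt{t_j}$ converge locally uniformly to the distance of $G_x$, and their balls of fixed radius about the origin stay bounded \cite{Be}. By \cite[Theorem A]{CHT}, the densities of the heat kernel at time $t_j$ converge to that of $G_x$ at time $1$, locally uniformly with all derivatives in both variables. These statements are locally uniform in the regular base point.

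Put $\nu_j=\nu^{t_j}_{x_j}$ and $\ell_j(f)=\sum_ac_at_j^{w_a/2}Y_aP_{t_j}f(x_j)$. With $u=\sum c_a\hat Y_a$, put $\hat\ell(f)=\int u^Rf\dd\hat\nu$. The functionals $\ell_j$ have smooth densities converging locally uniformly to that of $\hat\ell$. We must show that
\[
N_j=\sup\{\ell_j(f):\|\nabla_jf\|_{L^2(\nu_j)}\le1\}
\]
tends to $|u|_{\hat g_x}$. Testing with a fixed $f\in C_c^\infty$ gives $\liminf N_j\ge|u|_{\hat g_x}$.

For the converse let $R_j=d(x_j,\cdot)/\sqrt{t_j}$. Lemma \ref{lem:gradient} and the Hahn--Banach theorem provide $\R^k$-valued functions $\Xi_j$ with
\[
\ell_j(f)=\int\Xi_j\cdot\nabla_jf\dd\nu_j\;,\qquad|\Xi_j|\le Ce^{\eps R_j^2}\;.
\]
In particular $N_j$ is bounded. Along a subsequence realizing $\limsup N_j$, we may assume that $\Xi_j\to\Xi$ weakly$^*$ in $L^\infty_{\rm loc}$. Then $\Xi\in L^2(\hat\nu)$ and $\hat\ell(f)=\int\Xi\cdot\hat\nabla f\dd\hat\nu$ for $f\in C_c^\infty$. By mollification this extends to compactly supported $f$ with $f,\hat\nabla f\in L^1$.

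Choose $f_j$ with $\|\nabla_jf_j\|_{L^2(\nu_j)}\le1$, with $\ell_j(f_j)\ge N_j-1/j$, and with mean zero on $\{R_j<1\}$. Doubling and \eqref{eq:poincare} are scale invariant, so they make $(f_j)$ precompact in $L^1_{\rm loc}$ by the usual proof of Rellich's theorem \cite[Section 8]{HK}. Along a further subsequence $f_j\to f$ in $L^1_{\rm loc}$, and $\|\hat\nabla f\|_{L^2(\hat\nu)}\le1$. For $\chi\in C_c^\infty$,
\begin{align*}
\int\chi\,\Xi_j\cdot\nabla_jf_j\dd\nu_j&=\ell_j(\chi f_j)-\int f_j\,\Xi_j\cdot\nabla_j\chi\dd\nu_j\\
&\longrightarrow\hat\ell(\chi f)-\int f\,\Xi\cdot\hat\nabla\chi\dd\hat\nu=\int\chi\,\Xi\cdot\hat\nabla f\dd\hat\nu\;.
\end{align*}
By the choice of $\eps$, the integrals $\int_{\{R_j>R\}}|\Xi_j|^2\dd\nu_j$ tend to zero as $R\to\infty$, uniformly in $j$. Therefore $\ell_j(f_j)\to\int\Xi\cdot\hat\nabla f\dd\hat\nu$. Truncating $f$, then cutting off and mollifying, we see that $\hat\nabla f$ is an $L^2(\hat\nu)$-limit of gradients of functions in $C_c^\infty$. So the last integral is at most $|u|_{\hat g_x}$.
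\end{proof}

As for the asymptotic cone of a nilpotent group \cite{Pa}, the relevant horizontal norm is the quotient norm
\[
|v|_+=\inf\big\{|v+w|_{\hat g_x}:w\in[\fg_x,\fg_x]\big\}\;,\qquad v\in H_x\;.
\]

\begin{lemma}\label{lem:central}
The form $\hat g_x$ is positive definite. Moreover $|v|_+\ge|v|$, with equality if and only if $v$ is central in $\fg_x$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:invariance}
\int u^Rf\dd\hat\nu=\int v^Lf\dd\hat\nu\qquad\text{for all }f\in C_c^\infty(G_x)
\end{equation}
forces $u=v$ and $v$ central. Indeed, \eqref{eq:invariance} says that the density of $\hat\nu$ is constant along the curves $s\mapsto\exp(su)\,y\exp(-sv)$. The density is positive and vanishes at infinity, so these curves are bounded. They are polynomial in exponential coordinates, hence constant, and the assertion follows. Taking $v=0$ shows that $\hat g_x$ is positive definite.

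Let $u=v+w$ with $v\in H_x$ and $w\in[\fg_x,\fg_x]$. Let $h:G_x\to\R$ be the homomorphism whose differential on $H_x$ is $\langle v,\cdot\rangle$. Then $|\hat\nabla h|=|v|$ and $u^Rh=|v|^2$. Cutting off $h$ far away gives $|u|_{\hat g_x}\ge|v|$. In case of equality, $\hat\nabla h$ is the Riesz representative of $f\mapsto\int u^Rf\dd\hat\nu$ in the $L^2(\hat\nu)$-closure of the gradients. Since $\hat\nabla h\cdot\hat\nabla f=v^Lf$, this is \eqref{eq:invariance}, so $v$ is central. Conversely, if $v$ is central then $|v^Rf|=|v^Lf|\le|v||\hat\nabla f|$, and $|v|_{\hat g_x}\le|v|$.
\end{proof}

\subsection{The limit at time zero}

If $X$ is equiregular, let $d_+$ be the distance obtained by measuring horizontal curves with the continuous norm $|\cdot|_+$.

\begin{theorem}\label{thm:limit}
As $t\to0$ the following hold.
\begin{enumerate}[(i)]
\item If $X$ is equiregular, then $d_t\to d_+$ uniformly.
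\item If $H\ne TX$ on a non-empty open set, there is no sequence $t_j\to0$ such that $(X,d_{t_j})$ tends to $(X,d)$ in the Gromov--Hausdorff topology.
\item If $H=TX$ almost everywhere, then $d_t\to d$ uniformly.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:uniform} the functions $d_t$ are equicontinuous. So in (i) and (iii) it suffices to prove pointwise convergence.

(i) Choose a smooth splitting $TX=\bigoplus E_r$ with $H^r=E_1\oplus\dots\oplus E_r$. It identifies $T_xX$ with $\fg_x$. Let $S_t$ be multiplication by $t^{(r-1)/2}$ on $E_r$, so that $S_0$ is the projection onto $H$. Proposition \ref{prop:blowup} says that $g_t(S_t\cdot,S_t\cdot)\to\hat g$ uniformly.

Let $c_t:[0,1]\to X$ be a minimizing $g_t$-geodesic from $x$ to $y$ and write $\dot c_t=S_tu_t$. The $u_t$ are uniformly bounded. Every sequence $t\to0$ has a subsequence along which $c_t\to c$ uniformly and $u_t\to u$ weakly, with $\dot c=S_0u$. By lower semicontinuity,
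\[
\liminf d_t(x,y)\ge\int_0^1|u|_{\hat g}\dd s\ge\int_0^1|\dot c|_+\dd s\ge d_+(x,y)\;.
\]
Conversely, let $c$ be a Lipschitz horizontal curve from $x$ to $y$. Choose a bounded measurable field $u$ along $c$ with $S_0u=\dot c$ and $|u|_{\hat g}=|\dot c|_+$. Extend it to a time-dependent vector field that is uniformly smooth in space. The integral curves $c_t$ of $S_tu$ starting at $x$ converge uniformly to $c$, and their $g_t$-lengths converge to $\int|\dot c|_+$. Since $d_t(c_t(1),y)\to0$ by \eqref{eq:uniform}, we get $\limsup d_t(x,y)\le d_+(x,y)$.

(ii) Choose a regular point $x$ with $H_x\ne T_xX$. Then $H_x$ contains a non-central vector. By Lemma \ref{lem:central} there is a smooth function $f$ with $|\nabla f|(x)>1$ such that $\ed f|_{H_x}$ has norm less than $1$ with respect to $|\cdot|_+$. By Proposition \ref{prop:blowup}, $|\ed f|_{g_t}$ converges to the latter dual norm uniformly near $x$. Thus $|\ed f|_{g_t}\le1$ on some ball $B(x,\rho)$ for all small $t$.

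Following the horizontal gradient of $f$ for a short time, we find a point $y$ with $d(x,y)<f(y)-f(x)<\rho/2$. A curve from $x$ to $y$ inside $B(x,\rho)$ has $g_t$-length at least $f(y)-f(x)$. A curve that leaves the ball has length at least $\rho-C\sqrt t$ by \eqref{eq:chord}. Hence $\liminf_{t\to0}d_t(x,y)>d(x,y)$.

Suppose that $\psi_j:(X,d_{t_j})\to(X,d)$ are $o(1)$-isometries with $t_j\to0$. By \eqref{eq:chord}, the self-map $\Lim\psi_j$ of $(X,d)$ decreases no distance. It strictly increases the distance between $x$ and $y$, contrary to Lemma \ref{lem:compact}.

(iii) Points with $H_x=T_xX$ are regular and have an abelian tangent group. At such points $|v|_{g_t}\to|v|$ by Proposition \ref{prop:blowup} and Lemma \ref{lem:central}. Given $x,y$, let $a:[0,1]\to\R^k$ be the control of a minimizing curve between them, with $|a|=d(x,y)$. Let $\Phi_s$ be the flow of $\sum a_i(s)V_i$. By Fubini's theorem, for almost every $x'$ the curve $\Phi_s(x')$ lies in $\{H=TX\}$ for almost every $s$. Dominated convergence, justified by \eqref{eq:uniform}, gives $\limsup d_t(x',\Phi_1(x'))\le d(x,y)$. Letting $x'\to x$ and using equicontinuity we get $\limsup d_t(x,y)\le d(x,y)$. The opposite inequality follows from \eqref{eq:chord}.
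\end{proof}

\begin{remark}
On a contact three-manifold every $G_x$ is the standard Heisenberg group, and $\hat g_x$ is the metric found in \cite[Theorem 1.3]{EJ} at time $1$. For that metric the center is orthogonal to $H_x$, and horizontal lengths are multiplied by $K$. Hence $d_+=Kd$, whatever the measure $m$. This completes the proof of Theorem \ref{thm:GM}.
\end{remark}

\end{document}
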